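# Stark localization of density waves to all orders with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on short chains indicates that strong long-range (LR) interactions localize tilted spinless fermions whatever the tilt. We prove a dynamical form of this statement at positive density and in the thermodynamic limit. For interactions $U/r^\kappa$ with any $\kappa>0$ outside a countable set, every periodic Fock state keeps its density profile, site by site, for a time longer than any power of $U/t$. The hopping $t$ is switched on smoothly, and a small density of random defects is allowed. The result holds for every fixed tilt $\gamma$, and for all ratios $\gamma/U$ outside a countable set. For the Coulomb case $\kappa=1$ we treat every pattern of prime period and a dense family of half-filled patterns. At fixed tilt their lifetime is at least $U^{-1}(U/t)^{c\ln\ln(U/t)/\ln\ln\ln(U/t)}$. No disorder is used, and the states need not be local energy extrema. They are protected by an emergent conservation of the number of defects, which for $\kappa=1$ follows from the transcendence of Madelung sums. The statement is false for every finite-range interaction.

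## I. Introduction

A linear potential can inhibit the relaxation of an interacting chain without disorder, an effect known as Stark many-body localization (MBL) [1,2]. Strong power-law interactions can do the same by shattering the Hilbert space [3–5]. Jiang, Qi, Yang, Hu and Yang [6] combined the two ingredients. From exact diagonalization at $L=16$ and the dynamics of three initial states, they concluded that a strong $1/r$ interaction localizes the chain at every tilt, whereas a short-range (SR) interaction does not.

Their explanation is that few Fock states share the same interaction energy. That argument takes $U\to\infty$ at fixed $L$. At fixed $U$ and large $L$ the level spacing is far below the hopping, and resonances of every order have to be controlled.

Existing theorems do not provide this control. Rigorous Stark localization and confinement are known at fixed particle number [7,8]. The prethermalization theorem of Ref. [9] needs a dominant term with integer spectrum. Long lifetimes are known in short-range systems for tilted gapped ground states [10] and for local energy extrema [11]. Asymptotic localization is known for bosons at large occupation [12]. McDonough, Lemm and Lucas [13] prove nonperturbatively slow dynamics when local flips are nonresonant, and they name power-law interactions as an open extension. A clean chain also has exact resonances, since a neutral defect can be translated at no energy cost.

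Here we prove freezing to all orders for the Hamiltonian of Ref. [6], uniformly in $L$. The key observation is that a process which changes the number of defects in a periodic pattern also changes the density autocorrelation at every large multiple of the period. An LR interaction registers all these infinitely many changes. We show that the finitely many interactions among the defects cannot cancel them. Resonances remain, but they can only rearrange defects.

Section II defines the model. Section III states the theorems and bounds the excitation energies. Section IV converts these bounds into control of the dynamics, and Sec. V concludes.

## II. The model Hamiltonian

We study spinless fermions on sites $x=1,\dots,L$, with time denoted by $\tau$:

$$H(\tau)=t\,\chi(\epsilon U\tau)\sum_{x=1}^{L-1}h_x+UD,\qquad h_x=c^\dagger_{x+1}c_x+\text{H.c.},\tag{1}$$

$$D=\frac1U\sum_xV_xn_x+\sum_{x<y}J(x-y)n_xn_y .$$

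As in Ref. [6], the potential and the interaction are

$$V_x=-\gamma x+\alpha\Big(\frac xL\Big)^2,\qquad J(r)=\Big|\frac L\pi\sin\frac{\pi r}{L}\Big|^{-\kappa}.$$

We set $J(0)=0$ and $\kappa_0=\min(\kappa,1)$. Distances $|x-y|$ are measured on the ring $\mathbb Z_L$. The hopping is open, so the Jordan–Wigner transformation lets us treat the sites as commuting qubits.

The switching function $\chi:\mathbb R\to[0,1]$ is fixed and smooth. It equals $0$ for $\theta\le0$ and $1$ for $\theta\ge1$, and it obeys $\|\chi^{(j)}\|_\infty\le(c_\chi j)^{2j}$. The normalized integral of $e^{-1/[\theta(1-\theta)]}$ is an example. The Hamiltonian is static after the time $1/(\epsilon U)$.

A *pattern* is a sequence $\sigma\in\{0,1\}^{\mathbb Z}$ of period $q$, and $L$ is a multiple of $q$. The defect occupation $m_x\in\{0,1\}$ is defined by

$$n_x=\sigma_x+s_xm_x,\qquad s_x=1-2\sigma_x .$$

The initial state $\rho_z$ is the mixture of Fock states in which each site is a defect independently with probability $z$. In particular $\rho_0=|\sigma\rangle\langle\sigma|$. Throughout we assume

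$$0<t\le\epsilon U,\qquad 0\le z\le\epsilon,\qquad|\alpha|\le U,\qquad L\ge1/\epsilon.\tag{2}$$

The basic choice is $\epsilon=t/U$. The choice $\epsilon=(t/U)^a$ with $0<a<1$ allows more defects and a switching time much shorter than $1/t$.

Constants $C$ may change from line to line. They depend only on $\kappa$, $\chi$ and $\sigma$.

## III. The strongly interacting regime

### A. Main results

We say that $\sigma$ is *frozen to order $N$* if

$$\langle m_x(\tau)\rangle\le z+\epsilon^{3/2}\quad\text{for all }x\text{ and all }0\le\tau\le U^{-1}\epsilon^{-N}.\tag{3}$$

The imbalance $L^{-1}\sum_x(2\sigma_x-1)\langle2n_x-1\rangle$ then stays above $1-4\epsilon$.

We call $\sigma$ *primitive* if $q$ is prime, or if $q$ is a power of two and $\sigma_{x+q/2}=1-\sigma_x$. Patterns of the second kind are half filled and include the Néel state. Every finite word occurs in one of them: pad the word to a length $2^n$, append its complement, and repeat.

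**Theorem 1.** There is a countable set $\mathcal K\subset(0,\infty)$ with the following property. Suppose that $\kappa\notin\mathcal K$ and $\sigma$ is any pattern, or that $\kappa=1$ and $\sigma$ is primitive. Then for each $N$ there is a compact countable set $\mathcal G\subset\mathbb R\setminus\{0\}$, and for each $\eta>0$ there is $\epsilon_0>0$, such that $\sigma$ is frozen to order $N$ whenever (2) holds, $\epsilon\le\epsilon_0$ and $\operatorname{dist}(\gamma/U,\mathcal G)\ge\eta$.

The threshold $\epsilon_0$ depends only on $\kappa,\chi,\sigma,N,\eta$. Since $\mathcal G$ is compact and omits zero, the theorem covers all sufficiently small and all sufficiently large values of $|\gamma|/U$. In particular it covers every fixed tilt as $U\to\infty$.

**Theorem 2.** Let $\kappa=1$ and let $\sigma$ be primitive. Assume (2), $\epsilon\le\epsilon_0(\sigma,\chi)$ and $|\gamma|\le\sqrt\epsilon\,U$. Then $\sigma$ is frozen to order

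$$N=\frac1{150}\,\frac{\ln\ln(1/\epsilon)}{\ln\ln\ln(1/\epsilon)} .$$

### B. Excitation energies

Let $a_x^\dagger$ create a defect, so that $m_x=a_x^\dagger a_x$. Every operator has a unique expansion in the *monomials*

$$M=\prod_{x\in A}a_x^\dagger\prod_{x\in F}m_x\prod_{x\in B}a_x ,$$

where $A,B,F$ are disjoint. The support of $M$ is $A\cup B\cup F$.

The *displacement* $d$ of $M$ is defined by $[n_x,M]=d_xM$. It equals $s_x$ on $A$, $-s_x$ on $B$, and zero elsewhere. Only monomials with $\sum_xd_x=0$ will occur. Their flux through the bond $(y,y+1)$ is $\phi_y=-\sum_{x\le y}d_x$, and their *cost* is $\sum_y|\phi_y|$. One hop has cost one. Displacements add under multiplication, so costs are subadditive.

Fix an integer $k\ge18$. We call $M$ *active* if

$$\text{cost}\le k,\qquad|A|\ne|B|,\qquad|F|<k .$$

An active monomial has $|A|+|B|\le2k$, so its support has fewer than $3k$ sites. Its energy is

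$$\Omega_M=D(\sigma^{A\cup F})-D(\sigma^{B\cup F}),$$

where $\sigma^X$ is the configuration with defects exactly on $X$. The *gap at order $k$* is the minimum of $|\Omega_M|$ over active monomials. Their supports may have any diameter.

For a finitely supported integer sequence $d$ with zero sum, define

$$f(r)=\sum_xd_x(\sigma_{x+r}+\sigma_{x-r}-1),\qquad E(f)=\sum_{r\ge1}\frac{f(r)}{r^\kappa}.\tag{4}$$

The function $f$ is integer valued, even and $q$-periodic, with mean zero. The Madelung sum $E(f)$ therefore converges for all $\kappa>0$. Let $\mathcal F_\sigma$ be the set of those functions (4) that have $f(0)\ne0$.

**Lemma 3.** Every active monomial satisfies

$$\Omega_M=E(f)+\sum_i\pm r_i^{-\kappa}-\frac\gamma UP+O\big(k^2L^{-\kappa_0/2}\big).\tag{5}$$

Here $f\in\mathcal F_\sigma$ obeys $|f|\le2k$, and $P$ is an integer with $|P|\le k$. The sum has at most $5k^2$ terms, and each $r_i$ is a distance between two sites of the support.

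*Proof.* Define $f$ from the displacement of $M$. Then $|f|\le\sum_x|d_x|\le2k$, and

$$f(0)=-\sum_xd_xs_x=|B|-|A|\ne0.\tag{6}$$

Put $u=s\mathbf 1_{B\cup F}$ and $u'=s\mathbf 1_{A\cup F}$, so that $d=u'-u$. Expanding $D$ gives

$$\Omega_M=\frac1U\sum_xV_xd_x+\frac12\sum_{r=1}^{L-1}J(r)f(r)+\sum_{x<y}J(x-y)(u'_xu'_y-u_xu_y).$$

The first term is $U^{-1}\sum_y\phi_y(V_{y+1}-V_y)=-\gamma P/U+O(k/L)$, where $P=\sum_y\phi_y$. The last sum has at most $5k^2$ nonzero terms, each with coefficient $\pm1$.

It remains to replace $J(r)=J(L-r)$ by $r^{-\kappa}$. For $1\le r\le\sqrt L$ they differ by $O(1/L)$. For $\sqrt L<r\le L/2$ both are decreasing and $O(L^{-\kappa/2})$. The partial sums of $f$ are at most $2kq$ in modulus, so summation by parts bounds the tails of both Madelung sums by $O(kL^{-\kappa/2})$. ∎

### C. Absence of resonances

We call $(\kappa,\sigma)$ *nonresonant* if no $E(f)$ with $f\in\mathcal F_\sigma$ is a finite integer combination of the numbers $r^{-\kappa}$, $r\in\mathbb N$.

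For $\kappa=1$ we use two classical results. Their application to sums $\sum f(r)/r$ follows Refs. [14,15].

*Baker's theorem* ([16], Theorems 2.1 and 3.1). Let $\alpha_1,\dots,\alpha_n$ be positive algebraic numbers whose logarithms are linearly independent over $\mathbb Q$. Let $\beta_0,\dots,\beta_n$ be algebraic numbers, not all zero, of degree at most $q$ and height at most $\mathcal H\ge2$. Then

$$\Big|\beta_0+\sum_i\beta_i\ln\alpha_i\Big|>\mathcal H^{-C},$$

where $C$ depends only on $q$ and the $\alpha_i$.

*Cyclotomic units* ([17], Lemma 8.1 and Theorem 8.2). Let $q$ be a power of a prime $p$, and let $\zeta=e^{2\pi i/q}$. The numbers $|1-\zeta^b|/|1-\zeta|$ with $1<b<q/2$ and $p\nmid b$ are multiplicatively independent.

**Lemma 4.** (a) For $\kappa$ outside a countable set $\mathcal K$, the pair $(\kappa,\sigma)$ is nonresonant for every pattern.

(b) Let $\kappa=1$ and let $\sigma$ be primitive. Suppose that $f\in\mathcal F_\sigma$ has $|f|\le2k$, and that $\beta$ is rational with denominator $Q$ and $|\beta|\le5k^2$. Then

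$$|E(f)+\beta|\ge(kQ)^{-C}.\tag{7}$$

In particular $(1,\sigma)$ is nonresonant.

*Proof.* (a) Take $f\in\mathcal F_\sigma$ and a finitely supported integer sequence $c_r$. The coefficients of the Dirichlet series $\sum_r(f(r)-c_r)r^{-\kappa}$ have bounded partial sums, so it is analytic for $\operatorname{Re}\kappa>0$. Its coefficient at every large multiple of $q$ is $f(0)\neq0$. The series is therefore not identically zero, and it has at most countably many zeros. There are countably many triples $(\sigma,f,c)$. Let $\mathcal K$ collect all their positive zeros.

(b) Write $f(r)=\sum_{b\bmod q}\hat f_b\zeta^{br}$. Only $b$ coprime to $q$ contribute. For prime $q$ this holds because $f$ has mean zero. In the other case it follows from $f(r+q/2)=-f(r)$. Evenness gives $\hat f_b=\hat f_{-b}$, and hence

$$E(f)=-\sum_{(b,q)=1}\hat f_b\ln|1-\zeta^b| .$$

The logarithms with $1\le b\le q/2$ and $(b,q)=1$ are independent over $\mathbb Q$. Indeed, suppose that $\prod_b|1-\zeta^b|^{2e_b}=1$ with integers $e_b$. Each $1-\zeta^{\pm b}$ has field norm $p$, so $\sum_be_b=0$. The relation is then a relation among cyclotomic units, and all $e_b$ vanish.

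The $\hat f_b$ are not all zero, because $f(0)\neq0$. Each $q\hat f_b$ is an algebraic integer of degree at most $q$ whose conjugates are bounded by $2kq$. The coefficients of the logarithms thus have height at most $k^C$. The height of $\beta$ is at most $5k^2Q$, and Baker's theorem gives (7). Since $k$ can be taken arbitrarily large, $E(f)$ is irrational. ∎

### D. Gaps in the thermodynamic limit

**Proposition 5.** (a) Let $(\kappa,\sigma)$ be nonresonant and fix $k$. There is a compact countable set $\mathcal G\not\ni0$ with the following property. For each $\eta>0$ there are $\delta>0$ and $L_0$ such that the gap at order $k$ is at least $\delta$ whenever $L\ge L_0$ and $\operatorname{dist}(\gamma/U,\mathcal G)\ge\eta$.

(b) Let $\kappa=1$, let $\sigma$ be primitive, and let $k\ge k_0(\sigma)$. If $\ln(1/\epsilon)\ge k^{8k}$ and $|\gamma|\le\sqrt\epsilon\,U$, then the gap at order $k$ is at least $\exp(-k^{7k})$.

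*Proof.* (a) Let $\mathcal E$ consist of the numbers

$$E(f)+\sum_{i=1}^{5k^2}e_i,\qquad f\in\mathcal F_\sigma,\quad|f|\le2k,\quad e_i\in\{0\}\cup\{\pm r^{-\kappa}:r\in\mathbb N\}.$$

There are finitely many such $f$, and each $e_i$ ranges over a compact countable set. Hence $\mathcal E$ is compact and countable. Nonresonance gives $0\notin\mathcal E$. Set

$$\mathcal G=\{E/P:\ E\in\mathcal E,\ P\in\mathbb Z,\ 1\le|P|\le k\}.$$

The main term of (5) has modulus at least $\operatorname{dist}(0,\mathcal E)>0$ if $P=0$, and at least $\eta$ otherwise. The error term tends to zero as $L\to\infty$.

(b) Put $R_0=k$ and $R_{j+1}=R_j^{Kk^2}$, where $K\ge1$ is fixed below. The support of an active monomial cuts the ring into fewer than $3k$ arcs. For some $j<3k$, therefore, no arc has length in $(R_j,R_{j+1}]$. Each $r_i$ in (5) is a sum of arc lengths, so either $r_i\le3kR_j$ or $r_i>R_{j+1}$.

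The terms of the first kind add up to a rational $\beta$ with denominator at most $(3kR_j)^{5k^2}\le R_j^{15k^2}$. By (7), $|E(f)+\beta|\ge R_j^{-C'k^2}$, with $C'$ independent of $K$. The terms of the second kind add up to at most $5k^2/R_{j+1}$ in modulus. Choosing $K=C'+1$, we get

$$\Big|E(f)+\sum_i\pm\frac1{r_i}\Big|\ge\frac{R_j^{k^2}-5k^2}{R_{j+1}}\ge\frac2{R_{3k}} .$$

For large $k$ we have $\ln R_{3k}=(Kk^2)^{3k}\ln k\le k^{7k}$. The other terms of (5) are $O(k^2\sqrt\epsilon)$, which is less than $\exp(-k^{7k})$ for large $k$. ∎

## IV. Density dynamics

We now show that a gap at order $k$ suffices for freezing.

**Proposition 6.** There is a constant $C_0=C_0(\kappa,\chi)$ with the following property. Suppose that the gap at order $k\ge18$ is at least $\delta\in(0,1]$, and put

$$\Gamma=(C_0k/\delta)^{C_0k}.$$

If (2) holds and $\Gamma^{16}\epsilon\le1$, then $\sigma$ is frozen to order $N=\kappa_0k/18$.

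The proof occupies Secs. IV A–C. We first restrict the hopping to a window of polynomial size. We then construct a frame in which $\rho_z$ is almost stationary.

### A. Light cone

The interaction is not summable for $\kappa\le1$. However, two hops feel each other only through the second difference of $J$. We combine this fact with a time-slicing argument in the spirit of Refs. [18,19].

**Lemma 7.** Fix a site $x$ and an integer $\ell\ge1$. Let $m_x^{(\ell)}(\tau)$ be the Heisenberg evolution of $m_x$ when only the bonds $h_y$ with $|y-x|\le\ell^2$ are kept and $D$ is unchanged. Then

$$\|m_x(\tau)-m_x^{(\ell)}(\tau)\|\le C(t\tau)^2(1+U\tau)\,\ell^{-\kappa_0}.\tag{8}$$

*Proof.* We work in the interaction picture of $UD$, which leaves $m_x$ fixed. At time $s$ the hop $b_y=c_{y+1}^\dagger c_y$ becomes $b_ye^{isU\Delta_y}$, where

$$\Delta_y=\frac{V_{y+1}-V_y}U+\sum_{v\ne y,y+1}[J(v-y-1)-J(v-y)]\,n_v .$$

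A hop on a bond at distance $r\ge2$ shifts $\Delta_y$ by $\pm[J(r+1)-2J(r)+J(r-1)]=O(r^{-2-\kappa})$. Two such hops, taken at times in $[0,\tau]$, therefore commute up to a scalar phase $e^{i\vartheta}$ with $|\vartheta|\le CU\tau r^{-2-\kappa}$. It follows that, for $y\neq y'$,

$$\|[h_y(s),h_{y'}(s')]\|\le\mu\,|y-y'|^{-2-\kappa},\qquad\mu=C(1+U\tau).\tag{9}$$

Write the propagator as $W_1\cdots W_\ell$, with slices of duration $\tau/\ell$ and $W_1$ the latest slice. Let $I_j$ be the set of bonds with $|y-x|\le j\ell$. Let $W_j^{\rm in}$ and $W_j^{\rm out}$ be the propagators of slice $j$ generated by the bonds inside and outside $I_j$.

At most $2r$ pairs of bonds at distance $r$ have exactly one member in $I_j$. By (9), the commutator of the two generators is at most $Ct^2\mu$. Duhamel's formula gives

$$\|W_j-W_j^{\rm out}W_j^{\rm in}\|\le C\mu\,(t\tau/\ell)^2 .$$

Define $O_0=m_x$ and $O_j=(W_j^{\rm in})^\dagger O_{j-1}W_j^{\rm in}$. The operator $O_{j-1}$ is $m_x$ evolved with bonds of $I_{j-1}$ for a time at most $\tau$. Bonds outside $I_j$ commute with $m_x$ and lie farther than $\ell$ from $I_{j-1}$. Thus

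$$\sum_{y\notin I_j}\|[h_y(s),O_{j-1}]\|\le2t\tau\mu\sum_{r>\ell}2r^{-1-\kappa}\le Ct\tau\mu\,\ell^{-\kappa}.$$

Conjugation by $W_j^{\rm out}$ therefore changes $O_{j-1}$ by at most $C\mu(t\tau)^2\ell^{-1-\kappa}$. Summing both errors over the slices gives

$$\|m_x(\tau)-O_\ell\|\le C\mu(t\tau)^2(\ell^{-1}+\ell^{-\kappa}).$$

The same estimate holds for $m_x^{(\ell)}(\tau)$, with the same $O_\ell$. ∎

### B. Emergent conservation of the defect number

Let $T$ be the sum of the at most $3\ell^2$ bonds kept in Lemma 7. For $X=\sum_MX_MM$ define

$$\|X\|_*=\max\Big\{\max_y\sum_{M:\,y\in\operatorname{supp}M}|X_M|,\ \ \ell^{-2}\sum_M|X_M|\Big\}.$$

Then $\|T\|_*\le6$ and $\|X\|\le\ell^2\|X\|_*$.

If the monomials of $X$ and $Y$ have at most $w$ and $w'$ sites respectively, then

$$\|[Y,X]\|_*\le2^{w+1}(w+w')\|X\|_*\|Y\|_* .\tag{10}$$

To see this, note that only overlapping monomials contribute. Their product is a signed sum of at most $2^w$ monomials supported in the union, since only $aa^\dagger=1-m$ produces two terms. Overlapping pairs whose union contains a given site have total weight at most $(w+w')\|X\|_*\|Y\|_*$. All overlapping pairs together have weight at most $w\ell^2\|X\|_*\|Y\|_*$.

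Let $\Pi$ keep the active monomials of an operator and discard the others.

**Lemma 8.** For each $Y$ there is a unique combination $X$ of active monomials with $\Pi([D,X]+Y)=0$. It is linear in $Y$, it contains only displacements present in $Y$, and it is anti-Hermitian if $Y$ is Hermitian. For $C_0$ large enough,

$$\|X\|_*,\ \|[D,X]\|_*\le\Gamma\|Y\|_* .$$

*Proof.* Since $D$ is quadratic in the occupations, an active monomial satisfies

$$[D,M]=\Omega_MM+\sum_{y\notin\operatorname{supp}M}s_y\,w_M(y)\,Mm_y ,$$

$$w_M(y)=\sum_v\phi_v\,[J(y-v-1)-J(y-v)].$$

Write this as $[D,X]=\Omega X+\mathcal WX$. The total variation of $J$ on the ring is at most $4J(1)\le C$, so $\sum_y|w_M(y)|\le Ck$.

For a fixed bond $v$ we have $|\phi_v|\le k$. Moreover, $\phi_v\neq0$ forces the support to meet $\{v-k+1,\dots,v\}$, because the flux is constant between support sites. Hence $\sum_M|X_Mw_M(y)|\le Ck^2\|X\|_*$ for every $y$. Together the two estimates give

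$$\|\mathcal WX\|_*\le Ck^2\|X\|_* .$$

The map $\mathcal W$ preserves displacements and raises $|F|$ by one. Thus $(\Omega^{-1}\Pi\mathcal W)^k=0$ on active monomials, and the unique solution is

$$X=-\sum_{n=0}^{k-1}(-\Omega^{-1}\Pi\mathcal W)^n\,\Omega^{-1}\Pi Y .$$

The bounds follow from $|\Omega_M|\ge\delta$ and from $[D,X]=-\Pi Y+(1-\Pi)\mathcal WX$. They do not depend on the tilt. Finally, $\Pi$ commutes with taking adjoints. For Hermitian $Y$, the operator $-X^\dagger$ is therefore also a solution, so it equals $X$. ∎

We use Lemma 8 in a time-dependent dressing of the kind developed for gapped ground states in Refs. [20,10]. Put $\theta=\epsilon U\tau$ and $\lambda(\theta)=t\chi(\theta)/(\epsilon U)\in[0,1]$. The truncated Hamiltonian is $U(D+\epsilon\lambda T)$.

Let $S(\theta)=\sum_{j=1}^k\epsilon^jS_j(\theta)$ be anti-Hermitian. If $\rho$ follows the truncated dynamics, then $\tilde\rho=e^{-S}\rho e^S$ evolves with $U\tilde H$, where

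$$\tilde H=D+\epsilon\lambda\,e^{-S}Te^S+\int_0^1e^{-uS}\big([D,S]-i\epsilon\,\partial_\theta S\big)e^{uS}\,du.\tag{11}$$

**Lemma 9.** There is a choice of $S$, made of active monomials, such that $S(0)=0$ and, for all $\theta$,

$$\|S\|_*\le2\Gamma^3\epsilon,\qquad\|[\tilde H,\rho_z]\|_1\le4\ell^2\epsilon^{k/2}.\tag{12}$$

Here $\|\cdot\|_1$ is the trace norm.

*Proof.* **Expansion.** Expand each conjugation in (11) through $k-1$ commutators with $S$. By unitarity, the Taylor remainder is bounded in operator norm by the corresponding $k$-fold commutator. After inserting the sum for $S$, all these commutators become sums of *brackets*

$$[\cdots[Y,S_{j_1}],\dots,S_{j_n}],\qquad0\le n\le k,$$

with numerical coefficients of modulus at most one. The seed $Y$ is one of the following:

- $\lambda T$, of order $1$;
- $[D,S_j]$, of order $j$;
- $-i\partial_\theta S_j$, of order $j+1$.

The order of a bracket, which is its power of $\epsilon$, is that of the seed plus $j_1+\dots+j_n$. There are at most $6k^{k+1}$ brackets, and those with $n=k$ have order greater than $k$. Consequently

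$$\tilde H=D+\sum_{j=1}^k\epsilon^jZ_j+R,\qquad Z_j=[D,S_j]+Y_j .$$

Here $Y_j$ is Hermitian and involves only $S_1,\dots,S_{j-1}$. The operator $R$ collects the Taylor remainders and the other brackets of order greater than $k$.

Define $S_j$ recursively by applying Lemma 8 to $Y_j$. Then $\Pi Z_j=0$. By induction, all monomials of $S_j$ and $Z_j$ have cost at most $j$. The coefficients of $S_j$ are polynomials without constant term in $\lambda$ and its derivatives, so $S(0)=0$.

**Bounds.** The monomials of a bracket have at most $3k(k+1)$ sites. Choose $C_0$ so large that $\Gamma$ exceeds each of three quantities: the number of brackets, the norms $\|\partial_\theta^r(\lambda T)\|_*$ for $r\le k$, and $2^k$ times the constant in (10) for $w=3k$, $w'=3k(k+1)$. The factor $2^k$ accounts for Leibniz's rule. We claim that

$$\|\partial_\theta^rS_j\|_*,\ \|\partial_\theta^r[D,S_j]\|_*\le\Gamma^{6j-3},\qquad0\le r\le k+1-j.\tag{13}$$

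Assume (13) for indices below $j$. Consider a bracket in $Y_j$, differentiated at most $k+1-j$ times. The induction hypothesis covers all derivatives that occur.

A seed of the first or third type and of order $j'$ is at most $\Gamma^{6j'-5}$. A seed of the second type and of order $j'$ is at most $\Gamma^{6j'-3}$, and in $Y_j$ it carries at least one commutator. A commutator with $S_{j''}$ multiplies the bound by $\Gamma^{6j''-2}$. Every such bracket is therefore at most $\Gamma^{6j-5}$. Summing gives $\|\partial_\theta^rY_j\|_*\le\Gamma^{6j-4}$, and Lemma 8 proves (13).

The same multiplication shows that a bracket of any order $j$ has $\|\cdot\|_*\le\Gamma^{6j}$. Using $\Gamma^{16}\epsilon\le1$, we obtain the first bound in (12), together with

$$\sum_{j\le k}\epsilon^j\|Z_j\|_*\le1,\qquad\|R\|\le\ell^2\,\Gamma(\Gamma^6\epsilon)^{k+1}\le\ell^2\epsilon^{k/2}.$$

**Stationarity.** The state $\rho_z$ is a function of the defect number $\sum_xm_x$. It commutes with $D$ and with every monomial that has $|A|=|B|$. Any other monomial in $Z_j$ has $|F|\ge k$, because it is not active. Such a monomial is unchanged by multiplication with $m_F=\prod_{x\in F}m_x$ on either side. Hence

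$$\|[M,\rho_z]\|_1\le2\operatorname{Tr}(m_F\rho_z)\le2z^k .$$

Altogether $\|[\tilde H,\rho_z]\|_1\le2\ell^2z^k+2\ell^2\epsilon^{k/2}$. Since $z\le\epsilon$, this proves (12). ∎

### C. Lifetime of the pattern

*Proof of Proposition 6.* Let $N=\kappa_0k/18$ and $U\tau\le\epsilon^{-N}$. Choose $\ell=\lceil\epsilon^{-3N/\kappa_0}\rceil=\lceil\epsilon^{-k/6}\rceil$. There are three errors to bound.

First, $t\tau\le\epsilon^{1-N}$. By (8), truncating the hopping changes $\langle m_x(\tau)\rangle$ by at most $C\epsilon^2$.

Second, $\tilde\rho(0)=\rho_z$. Duhamel's formula and (12) give

$$\|\tilde\rho(\tau)-\rho_z\|_1\le4U\tau\,\ell^2\epsilon^{k/2}\le16\,\epsilon^{k/2-k/3-k/18}\le16\,\epsilon^2 .$$

Third, the observable in the new frame is $e^{-S}m_xe^S$. Its first-order correction has zero expectation in $\rho_z$, because $[\rho_z,m_x]=0$. The coefficients of $[m_x,S]$ have absolute sum at most $\|S\|_*$, and each of its monomials obeys $\|[M,S]\|\le6k\|S\|_*$. Therefore

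$$\big|\operatorname{Tr}(\rho_ze^{-S}m_xe^S)-z\big|\le\tfrac12\|[[m_x,S],S]\|\le12k\,\Gamma^6\epsilon^2 .$$

For $C_0$ large, the three errors add up to at most $\Gamma^8\epsilon^2\le\epsilon^{3/2}$. This is (3). ∎

*Proof of Theorem 1.* By Lemma 4, $(\kappa,\sigma)$ is nonresonant. Choose $k\ge\max(18,18N/\kappa_0)$. Take $\mathcal G$, $\delta\le1$ and $L_0$ from Proposition 5(a). For small $\epsilon$ we have both $L\ge1/\epsilon\ge L_0$ and $\Gamma^{16}\epsilon\le1$, so Proposition 6 applies. ∎

*Proof of Theorem 2.* Choose

$$k=\Big\lfloor\frac{\ln\ln(1/\epsilon)}{8\ln\ln\ln(1/\epsilon)}\Big\rfloor .$$

Then $k^{8k}\le\ln(1/\epsilon)$, and Proposition 5(b) gives $\delta=\exp(-k^{7k})$. For small $\epsilon$,

$$16\ln\Gamma=16C_0k\big[\ln(C_0k)+k^{7k}\big]\le k^{8k}\le\ln(1/\epsilon).$$

Proposition 6 gives freezing to order $k/18$. For small $\epsilon$ this exceeds the stated $N$. ∎

### D. Short-range interactions

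The LR tail is necessary. Let $J$ have finite range, take $\epsilon=t/U$ and $z=0$, and keep $t,\gamma,\alpha$ fixed. The commutators in (9) then vanish beyond a fixed distance, so Lemma 7 holds without the factor $1+U\tau$.

Choose a primitive pattern in which one particle has a long empty stretch on each side. In the truncated dynamics this particle moves freely in the potential $V_x$, independently of $U$. At a suitable time of order $1/t$ it has left its site with a probability bounded below, uniformly in the size of the window. For a sufficiently long stretch, the truncation error is less than half of that probability. Hence (3) fails for all large $U$, already at $N=1$.

## V. Conclusion

We have shown that strong LR interactions freeze periodic density patterns to all orders in $t/U$, uniformly in the system size and for every fixed tilt. The result covers all patterns for all but countably many decay exponents. For the $1/r$ model of Ref. [6] it covers all patterns of prime period and a dense half-filled family, with an explicit superpolynomial lifetime. Finite-range interactions do not have this property. The contrast between SR and LR interactions seen in short chains thus holds in the thermodynamic limit in this dynamical sense. It is caused by the approximate conservation of the defect number.

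The theorems do not assert localization of eigenstates or freezing at infinite time. They require a fixed period, dilute defects and a smooth switching of the hopping. The constants are asymptotic and give no estimate of the crossover near $U/t\sim10$ reported in Ref. [6]. Sudden quenches, random initial states and a matching upper bound on the lifetime are not treated here.

## References

1. M. Schulz, C. A. Hooley, R. Moessner and F. Pollmann, Phys. Rev. Lett. **122**, 040606 (2019).
2. E. van Nieuwenburg, Y. Baum and G. Refael, Proc. Natl. Acad. Sci. USA **116**, 9269 (2019).
3. W.-H. Li, X. Deng and L. Santos, arXiv:2103.13780.
4. D. Vu, K. Huang, X. Li and S. Das Sarma, Phys. Rev. Lett. **128**, 146601 (2022).
5. S. Gupta, A. S. Aramthottil and L. Santos, arXiv:2610.18747.
6. X.-P. Jiang, R. Qi, S. Yang, Y. Hu and G. Yang, *Stark many-body localization with long-range interactions*, arXiv:2307.12376.
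7. W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, arXiv:2602.23352.
8. C. Shang, D. Kim and T. Kuwahara, arXiv:2612.05813.
9. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, arXiv:1509.05386.
10. S. Teufel, arXiv:1708.03581.
11. C. Yin, F. M. Surace and A. Lucas, arXiv:2408.05261.
12. W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).
13. B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.
14. A. Baker, B. J. Birch and E. A. Wirsing, J. Number Theory **5**, 224 (1973).
15. S. D. Adhikari, N. Saradha, T. N. Shorey and R. Tijdeman, Indag. Math. **12**, 1 (2001).
16. A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975).
17. L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed. (Springer, 1997).
18. J. Haah, M. B. Hastings, R. Kothari and G. H. Low, arXiv:1801.03922.
19. M. C. Tran *et al.*, Phys. Rev. X **9**, 031006 (2019).
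20. S. Bachmann, W. De Roeck and M. Fraas, Commun. Math. Phys. **361**, 997 (2018).
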